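# A short proof of the limit theorem for JADE

Claude

*Autonomous unpublished manuscript*

## Abstract

Miettinen, Taskinen, Nordhausen and Oja found the limiting distribution of the JADE estimator in independent component analysis, assuming eighth moments. We give a short, self-contained proof that needs only sixth moments. Any two rows of the estimator are orthogonal with respect to two matrices: the sample covariance matrix and one weighted sum of cumulant matrices. Both matrices have diagonal limits, so the theorem reduces to two linear equations in two unknowns. The same computation gives the expansions of FOBI and of both kurtosis-based FastICA estimators.

## 1. The theorem

Primes denote transposes, $\|\cdot\|$ is the Frobenius norm, $e_k$ are the coordinate vectors, and $\mathcal G$ is the group of signed $p\times p$ permutation matrices.

Let $x\in\mathbb R^p$ have finite fourth moments and nonsingular covariance matrix $\Sigma$. Put $y=\Sigma^{-1/2}(x-Ex)$ and
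$$C^{ij}=E[y_iy_j\,yy']-\delta_{ij}I-e_ie_j'-e_je_i'.$$
A *JADE solution* for $x$ is a matrix $W=U\Sigma^{-1/2}$, where $U$ maximizes
$$D(U)=\sum_{i,j}\|\operatorname{diag}(UC^{ij}U')\|^2$$
over the orthogonal matrices [3]. Solutions exist by compactness. If $W$ is a solution, so is $PW$ for every $P\in\mathcal G$. A solution for a sample means a solution for its empirical distribution.

In the *independent component model*, $x=\mu+\Omega z$, where $\Omega$ is invertible and $z_1,\dots,z_p$ are independent with mean $0$ and variance $1$. We assume that at most one of the kurtoses $\kappa_k=Ez_k^4-3$ is zero. Write $E_n$ for the average over $n$ independent observations, and put
$$\gamma_k=Ez_k^3,\qquad \sigma_k^2=\operatorname{Var}(z_k^3),\qquad \hat s_{kl}=E_n[z_kz_l],\qquad \hat r_{kl}=E_n[(z_k^3-\gamma_k)z_l].$$

**Theorem.**

**(a)** *Let $x$ be any vector with finite fourth moments and nonsingular covariance, and let $B$ be invertible. Then $W$ is a JADE solution for $Bx+b$ if and only if $WB$ is one for $x$.*

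**(b)** *In the independent component model, the JADE solutions are exactly the matrices $P\Omega^{-1}$ with $P\in\mathcal G$.*

**(c)** *In that model, let $V_n$ be any JADE solution for a sample of size $n$. Choose $P_n\in\mathcal G$ so that $\hat W=(\hat w_{kl})=P_nV_n\Omega$ is closest to $I$. Then $\hat W\to I$ almost surely. If $Ez_k^6<\infty$ for all $k$, then*
$$\hat w_{kk}-1=-\tfrac12(\hat s_{kk}-1)+o_P(n^{-1/2}),\tag{1}$$
*and, for $k\ne l$,*
$$\hat w_{kl}=\frac{\kappa_k\hat r_{kl}-\kappa_l\hat r_{lk}+(3\kappa_l-3\kappa_k-\kappa_k^2)\hat s_{kl}}{\kappa_k^2+\kappa_l^2}+o_P(n^{-1/2}).\tag{2}$$
*Moreover, $\sqrt n(\hat W-I)$ has a centred multivariate normal limit, with variances*
$$\operatorname{ASV}(\hat w_{kk})=\frac{\kappa_k+2}{4},\qquad
\operatorname{ASV}(\hat w_{kl})=\frac{\kappa_k^2(\sigma_k^2-\kappa_k^2-6\kappa_k-9)+\kappa_l^2(\sigma_l^2-6\kappa_l-9)}{(\kappa_k^2+\kappa_l^2)^2}.\tag{3}$$

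As usual, $V_n$ and $P_n$ are chosen measurably. They are arbitrary when the sample covariance is singular, which almost surely happens for only finitely many $n$. Part (a) is stated for the whole solution set because, outside the model, a solution need not be unique up to $\mathcal G$.

### Previous results

The theorem is due to Miettinen, Taskinen, Nordhausen and Oja [7]. Parts (a) and (b) correspond to their Theorem 9. Part (c) is their main result, Theorem 10 with Corollary 4, stated there under eighth moments and for some sequence of solutions.

Their proof of (a) uses a transformation lemma and a sum over eleven indices. Their proof of (c) combines four ingredients:

1. a central limit theorem for the $p^2\times p^2$ matrix of fourth moments;
2. a Kronecker-product linearization of that matrix under whitening;
3. an expansion of the inverse square root of the sample covariance;
4. a perturbation lemma for joint diagonalizers, whose proof is replaced by a reference to a similar earlier proof (compare [6]).

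Bonhomme and Robin [1] had obtained the limit law of the diagonalization step without whitening. Later work treats third and fourth cumulants jointly [11], tensor-valued data [9], and the faster variant $k$-JADE [10]. The limit theorems of [9, 10] also assume eighth moments. Mo and Zhao [8] treat a noisy bivariate variant with dependent data under $8+\eta$ moments, and express the limiting covariance through a Jacobian.

### What is new

The proof below uses none of the four ingredients. We write the stationarity condition for two rows of $\hat W$ as $\hat w_k'H\hat w_l=0$, where $H$ is a weighted sum of *unwhitened* cumulant matrices. All the remaining dependence on $\hat W$ and on the whitening sits in the weights. **The weights never have to be expanded, because only their limit matters.**

The proof uses only basic calculus and linear algebra, the law of large numbers, and the central limit theorem. It needs no convergence rate for $E_nz_k^4$. This lowers the hypothesis to sixth moments, which already appear in (3). I know of no earlier statement of (c) under this hypothesis.

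Several ideas are classical. The cumulant operator $Q$ and the description of the criterion through cumulants of the outputs come from Cardoso and Souloumiac [3]. The inequality proving (b) is the standard one [4, 7]. Pairwise first-order analysis of orthogonal separation methods appears in Cardoso [2]. The stationarity condition is a regrouping of the estimating equations in [6, 7]. The final two-matrix calculation is the one familiar from estimators based on two scatter matrices [5]. The contribution is the direct reduction of JADE to that calculation.

## 2. Proof

### Step 1. The criterion, and parts (a) and (b)

With $\tilde x=x-Ex$, the fourth cumulants of $x$ are
$$K_{ijkl}=\operatorname{cum}(x_i,x_j,x_k,x_l)=E[\tilde x_i\tilde x_j\tilde x_k\tilde x_l]-\Sigma_{ij}\Sigma_{kl}-\Sigma_{ik}\Sigma_{jl}-\Sigma_{il}\Sigma_{jk}.$$
This expression is symmetric, linear in each of the four random variables, and unaffected by shifts. For a $p\times p$ matrix $A$, define the symmetric matrix $Q_x(A)$ by
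$$Q_x(A)_{kl}=\sum_{i,j}A_{ij}K_{ijkl}.$$
Symmetry of $K$ gives the first identity below. For the source vector $z$, independence gives $K_{kkkk}=\kappa_k$ and makes all other cumulants zero, which is the second:
$$u'Q_x(A)v=\operatorname{tr}[A\,Q_x(uv')],\qquad Q_z(A)=\operatorname{diag}(\kappa_1A_{11},\dots,\kappa_pA_{pp}).\tag{4}$$

For a matrix $W$ with rows $w_k'$, put
$$F_x(W)=\sum_k\operatorname{tr}\Big[\big(\Sigma^{-1}Q_x(w_kw_k')\big)^2\Big].$$
The entries of $Q_x(ww')$ are $\operatorname{cum}(w'x,w'x,x_i,x_j)$. Hence $Q_{Bx+b}(ww')=BQ_x(vv')B'$ with $v=B'w$. Also $\operatorname{Cov}(Bx+b)=B\Sigma B'$. Since similar matrices have equal traces,
$$F_{Bx+b}(W)=F_x(WB).\tag{5}$$

Now $u'C^{ij}u=\operatorname{cum}(y_i,y_j,u'y,u'y)=Q_y(uu')_{ij}$. Therefore $D(U)=F_y(U)=F_x(U\Sigma^{-1/2})$, and
$$\text{the JADE solutions are the maximizers of }F_x(W)\text{ subject to }W\Sigma W'=I.\tag{6}$$
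A matrix $W$ is feasible for $Bx+b$ exactly when $WB$ is feasible for $x$. So (5) proves (a).

By (a), it suffices to prove (b) for $x=z$. For orthogonal $U$, (4) gives
$$F_z(U)=\sum_m\kappa_m^2\sum_ku_{km}^4\le\sum_m\kappa_m^2=F_z(I).$$
Equality holds exactly when every column $m$ with $\kappa_m\ne0$ is a signed coordinate vector. There is at most one other column, and orthogonality forces it to be a signed coordinate vector too. This proves (b).

### Step 2. Consistency

By (a), $\hat W$ is a JADE solution for the sample of $z$. Let $S,\hat K,\hat Q,\hat F$ denote $\Sigma,K,Q,F$ computed from that sample. By the strong law, almost surely $S\to I$ and $\hat K$ converges to the cumulants of $z$. Fix such an outcome.

Since $\hat WS\hat W'=I$, the sequence $\hat W$ is bounded and each of its limit points $U$ is orthogonal. The matrix $S^{-1/2}$ is feasible in (6), so $\hat F(\hat W)\ge\hat F(S^{-1/2})$. Passing to the limit gives $F_z(U)\ge F_z(I)$, so $U\in\mathcal G$ by (b). By the choice of $P_n$, we have $\|\hat W-I\|\le\|U'\hat W-I\|$, which forces $U=I$. Thus $\hat W\to I$.

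### Step 3. A second orthogonality relation

Fix $k\ne l$. Let $\hat w_i'$ be the rows of $\hat W$, and put $M_{ij}=\hat Q(\hat w_i\hat w_j')=M_{ji}$. The rotation
$$(\hat w_k,\hat w_l)\mapsto(\hat w_k\cos\theta+\hat w_l\sin\theta,\ \hat w_l\cos\theta-\hat w_k\sin\theta)$$
preserves the constraint in (6). At $\theta=0$, the derivatives of $M_{kk}$ and $M_{ll}$ are $2M_{kl}$ and $-2M_{kl}$. So the derivative of $\hat F$ is $4\operatorname{tr}[AM_{kl}]$, where
$$A=S^{-1}(M_{kk}-M_{ll})S^{-1}.$$
This derivative vanishes at a maximum. By the first identity in (4),
$$\hat w_k'H\hat w_l=0,\qquad\text{where }H=\hat Q(A).\tag{7}$$
By Step 2 and the second identity in (4), almost surely
$$A\to\kappa_ke_ke_k'-\kappa_le_le_l',\qquad H\to\kappa_k^2e_ke_k'-\kappa_l^2e_le_l'.\tag{8}$$

### Step 4. The entry $H_{kl}$

From now on assume sixth moments, and write $\bar z=E_nz=O_P(n^{-1/2})$. Then $S_{ij}=\hat s_{ij}+O_P(n^{-1})$ and $S-I=O_P(n^{-1/2})$. We claim that, for $k\ne l$ and all $i,j$,
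$$\hat K_{ijkl}=O_P(n^{-1/2}),\qquad \hat K_{kkkl}=\hat r_{kl}-3\hat s_{kl}+O_P(n^{-1}).\tag{9}$$

Indeed, $\hat K_{ijkl}$ is a fixed polynomial in the sample means of the monomials dividing $z_iz_jz_kz_l$, and this polynomial vanishes at the population means. Since $k\ne l$, no exponent in these monomials exceeds three. By independence they have finite variances, so their sample means have error $O_P(n^{-1/2})$. This proves the first claim.

For the second claim, expand the definition and collect the terms containing two or more factors from $\bar z$ into the error:
$$\hat K_{kkkl}=E_n[z_k^3z_l]-\bar z_lE_n[z_k^3]-3\bar z_kE_n[z_k^2z_l]-3S_{kk}S_{kl}+O_P(n^{-1}).$$
Up to $O_P(n^{-1/2})$, the factors $E_n[z_k^3]$, $E_n[z_k^2z_l]$ and $S_{kk}$ equal $\gamma_k$, $0$ and $1$. This proves (9).

In $H_{kl}=\sum_{i,j}A_{ij}\hat K_{ijkl}$, each weight multiplies a term of order $n^{-1/2}$. We may therefore replace the weights by their limits in (8):
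$$H_{kl}=\kappa_k(\hat r_{kl}-3\hat s_{kl})-\kappa_l(\hat r_{lk}-3\hat s_{kl})+o_P(n^{-1/2}).\tag{10}$$

### Step 5. Two equations in two unknowns

Put $\Delta=\hat W-I$. Write $\approx$ for equality up to an error $o_P(1)\,(n^{-1/2}+\|\Delta\|)$.

Suppose $T=\operatorname{diag}(d_1,\dots,d_p)+o_P(1)$ with bounded $d_i$. Since $\hat W\to I$, the exact identity $\hat WT\hat W'=T+\Delta(T\hat W')+T\Delta'$ gives, for all $k,l$,
$$\hat w_k'T\hat w_l\approx T_{kl}+d_l\Delta_{kl}+d_k\Delta_{lk}.\tag{11}$$
Apply this with $T=S$, using $\hat WS\hat W'=I$, and with $T=H$, using (7) and (8). We get $2\Delta_{kk}\approx1-\hat s_{kk}$ and, for $k\ne l$,
$$\Delta_{kl}+\Delta_{lk}\approx-\hat s_{kl},\qquad \kappa_l^2\Delta_{kl}-\kappa_k^2\Delta_{lk}\approx H_{kl}.$$
Adding $\kappa_k^2$ times the first relation to the second yields
$$(\kappa_k^2+\kappa_l^2)\Delta_{kl}\approx H_{kl}-\kappa_k^2\hat s_{kl}.\tag{12}$$

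By assumption $\kappa_k^2+\kappa_l^2>0$. Collecting all entries of $\Delta$, we obtain
$$\|\Delta\|\le O_P(n^{-1/2})+o_P(1)\|\Delta\|.$$
Hence $\|\Delta\|=O_P(n^{-1/2})$, and every error hidden in $\approx$ is $o_P(n^{-1/2})$. The relation for $\Delta_{kk}$ is now (1), and substituting (10) into (12) gives (2).

### Step 6. The limit law

The leading terms in (1) and (2) are averages of i.i.d. centred variables with finite variance. The multivariate central limit theorem gives joint normality, and $\operatorname{ASV}(\hat w_{kk})=\operatorname{Var}(z_k^2)/4=(\kappa_k+2)/4$.

Let $g_k=z_k^3-\gamma_k-(\kappa_k+3)z_k$. Then $E[g_kz_k]=0$ and $Eg_k^2=\sigma_k^2-(\kappa_k+3)^2$. The numerator of (2) equals
$$E_n\big[\kappa_kg_kz_l-\kappa_lg_lz_k-\kappa_l^2z_kz_l\big].$$
By independence the three terms in brackets are uncorrelated, so their sum has variance
$$\kappa_k^2\big(\sigma_k^2-(\kappa_k+3)^2\big)+\kappa_l^2\big(\sigma_l^2-(\kappa_l+3)^2\big)+\kappa_l^4.$$
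This is the numerator in (3), and the theorem is proved. ∎

## 3. FOBI and FastICA by the same computation

This section is not needed for the theorem. It recovers the other three expansions of [7] (Theorems 4, 6 and 8), again under sixth moments. We work with the sample of $z$.

Suppose $\hat W\to I$ and $\hat WS\hat W'=I$. Suppose also that each pair $k<l$ satisfies $\hat w_k'\hat Q(A)\hat w_l=0$ for some $A=\operatorname{diag}(a_1,\dots,a_p)+o_P(1)$. The $a_m$ may be random and may depend on $n$ and on the pair. We require that they are bounded and that $|a_k\kappa_k-a_l\kappa_l|$ is bounded away from zero with probability tending to one.

Then $\hat Q(A)=\operatorname{diag}(a_m\kappa_m)+o_P(1)$, and Steps 4 and 5 apply. They give (1) and, for either order of the pair,
$$(a_k\kappa_k-a_l\kappa_l)\hat w_{kl}=\sum_ma_m\hat K_{mmkl}-a_k\kappa_k\hat s_{kl}+o_P(n^{-1/2}).\tag{13}$$
The terms with $m\in\{k,l\}$ are given by (9). For the others, expanding as in Step 4 gives $\hat K_{mmkl}=\hat r_{mkl}-\hat s_{kl}+O_P(n^{-1})$, where $\hat r_{mkl}=E_n[z_m^2z_kz_l]$. For each method it remains to check consistency and to identify $A$.

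**FOBI.** Assume the $\kappa_k$ are distinct. With $v=\hat W(z-\bar z)$, FOBI makes
$$E_n[(v'v)vv']=\hat W\hat Q(S^{-1})\hat W'+(p+2)I$$
diagonal. Every limit point of $\hat W$ is orthogonal and diagonalizes $\operatorname{diag}(\kappa_m)$, so it lies in $\mathcal G$. After fixing order and signs, $\hat W\to I$. Taking $A=S^{-1}$ in (13) gives
$$(\kappa_k-\kappa_l)\hat w_{kl}=\hat r_{kl}+\hat r_{lk}+\sum_{m\ne k,l}\hat r_{mkl}-(\kappa_k+p+4)\hat s_{kl}+o_P(n^{-1/2}).$$

**Symmetric FastICA.** This method maximizes $\sum_k|\hat\kappa(w_k)|$ subject to $WSW'=I$, where $\hat\kappa(w)=w'\hat Q(ww')w$. For orthogonal $U$, its population criterion satisfies
$$\sum_k\Big|\sum_m\kappa_mu_{km}^4\Big|\le\sum_m|\kappa_m|\sum_ku_{km}^4\le\sum_m|\kappa_m|,$$
with equality throughout exactly on $\mathcal G$. Consistency follows as in Step 2.

Choose $\pi_k\in\{-1,1\}$ with $\pi_k\hat\kappa(\hat w_k)=|\hat\kappa(\hat w_k)|$. Eventually $\pi_k\kappa_k=|\kappa_k|$. The matrix $\hat W$ also maximizes the smooth function $\sum_k\pi_k\hat\kappa(w_k)$, which lies below the criterion and agrees with it at $\hat W$. The rotation of Step 3 gives $A=\pi_k\hat w_k\hat w_k'-\pi_l\hat w_l\hat w_l'$. Hence
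$$(|\kappa_k|+|\kappa_l|)\hat w_{kl}=\pi_k\hat r_{kl}-\pi_l\hat r_{lk}-(|\kappa_k|+3\pi_k-3\pi_l)\hat s_{kl}+o_P(n^{-1/2}).$$
If $\kappa_l=0$, Theorem 6 of [7] must be read with this sample sign $\pi_l$. It cannot be replaced by $\operatorname{sign}(0)=0$, since for Gaussian $z_l$ we have $\sqrt n(\hat r_{lk}-3\hat s_{kl})\to N(0,6)$ in distribution.

**Deflation-based FastICA.** Assume $|\kappa_1|\ge\dots\ge|\kappa_p|$. At stage $k<p$, the row $\hat w_k$ maximizes $|\hat\kappa(w)|$ subject to $w'Sw=1$ and $w'S\hat w_j=0$ for $j<k$. The last row is then determined up to sign.

On unit vectors orthogonal to $e_1,\dots,e_{k-1}$, we have $|\sum_m\kappa_mu_m^4|\le|\kappa_k|$. Equality holds only at vectors $\pm e_m$ with $|\kappa_m|=|\kappa_k|$. If there are no ties, the argument of Step 2 gives $\hat w_k\to e_k$ by induction, after a choice of sign. The feasible competitor tending to $e_k$ comes from Gram–Schmidt. If there are ties, fix the extraction order by adding the constraint $\|w-e_k\|\le1/2$ at stage $k$. The same argument gives $\hat w_k\to e_k$, so this constraint is eventually inactive and the rows solve the usual estimating equations.

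For $k<l$, rotating $\hat w_k$ towards $\hat w_l$ gives $A=\hat w_k\hat w_k'$. Thus
$$\hat w_{kl}=\frac{\hat r_{kl}-(\kappa_k+3)\hat s_{kl}}{\kappa_k}+o_P(n^{-1/2}),\qquad \hat w_{lk}=-\hat w_{kl}-\hat s_{kl}+o_P(n^{-1/2}).$$
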